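\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\Bsg}{\mathcal B^{\mathrm{sg}}}
\newcommand{\indep}{\mathrel{\ooalign{\hfil$\mid$\hfil\cr\raisebox{-.8ex}{$\smile$}\cr}}}

\begin{document}
\title{\textbf{A Short Classification of the\\ Homogeneous Simple 3-graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

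\chapter{Introduction}
\section{Homogeneous Structures}

Fra\"iss\'e \cite{Fr} showed that a countable homogeneous relational structure is determined by its finite substructures. This led to the problem of listing all such structures in a given small language. Gardiner \cite{Ga} solved it for finite graphs, and Lachlan and Woodrow \cite{LW} for infinite ones. For complete graphs with edges in three colours, Lachlan \cite{La} found the stable examples, Cherlin \cite{Ch99} the infinite imprimitive ones, and Aranda \cite{Ar} took up those with a simple theory. This paper gives a short proof of Aranda's classification, and corrects its statement.

\begin{definition}
A \emph{graph} is a set of vertices together with a colouring of its unordered pairs. Each colour is regarded as a symmetric irreflexive relation, and $P(a)$ is the set of vertices joined to $a$ in colour $P$. An \emph{$n$-graph} is a graph in which exactly $n$ colours occur. A countable graph is \emph{homogeneous} if every isomorphism between finite subgraphs extends to an automorphism. Its \emph{age} is the class of finite graphs that embed in it.
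\end{definition}

An infinite homogeneous $n$-graph is vertex-transitive, $\omega$-categorical and $\omega$-saturated, and it eliminates quantifiers. Every invariant equivalence relation on it is therefore a union of equality and some colours. We name such a relation by its colours, and call it \emph{nontrivial} if it is neither equality nor universal. The graph is \emph{primitive} if it has no nontrivial invariant equivalence relation. The \emph{random $n$-graph} is the homogeneous graph whose age consists of all finite graphs in $n$ given colours.

We follow the notation of \cite{Ar}, with $\{i,j,k\}=\{R,S,T\}$.
\begin{itemize}
\item $K_m^i$ is the clique of colour $i$ on $m\leq\omega$ vertices.
\item $\Gamma^{j,k}$ and $\Gamma^{i,j,k}$ are the random 2-graph and the random 3-graph.
\item $P^i$ and $Q^i$ are the pentagon and the $3\times3$ rook's graph, with edges coloured $j$ and non-edges coloured $k$.
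\item $H[H']$ is the result of replacing each vertex of $H$ by a copy of $H'$.
\item $K_m^i\times K_p^j$ is an $m\times p$ grid. Two vertices have colour $i$ if they differ only in the first coordinate, $j$ if they differ only in the second, and $k$ otherwise.
\end{itemize}

The only earlier classification that we use is the finite one.

\begin{theorem}[Gardiner \cite{Ga}]\label{Gardiner}
Up to exchanging the colours, a finite homogeneous 2-graph in colours $j,k$ is $K_m^j[K_p^k]$, $P^i$ or $Q^i$.
\end{theorem}

From simplicity theory we need the following basic facts, due to Kim and Pillay \cite{Kim,KP}; see also \cite{Ca,Wa}. Tuples may be imaginary.

\begin{theorem}\label{Basic}
In a simple theory the following hold.
\begin{enumerate}
\item Forking independence $\indep$ is invariant, symmetric, monotone and transitive, and satisfies extension and finite character. It is unaffected by passing to algebraic closures. Every type has a Morley sequence.
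\item\label{Move} If $b\indep_Aa$ and $I$ is an $A$-indiscernible sequence beginning with $a$, then some sequence with the type of $I$ over $Aa$ is $Ab$-indiscernible.
\item\label{Kim} If some Morley sequence over $A$ beginning with $a$ is $Ab$-indiscernible, then $b\indep_Aa$.
\item\label{IT} (Independence Theorem.) Suppose that $B_1\indep_AB_2$, that $x_t\indep_AB_t$ for $t=1,2$, and that $x_1,x_2$ have the same Lascar strong type over $A$. Then some $x\indep_AB_1B_2$ of that Lascar strong type realises both $\tp(x_t/AB_t)$.
\end{enumerate}
\end{theorem}

The terms of an infinite $A$-indiscernible sequence have the same Lascar strong type over $A$. If the theory is $\omega$-categorical and $A$ is finite, then equality of Lascar strong types over $A$, on tuples of a fixed length, is invariant and bounded. It is therefore $A$-definable with finitely many classes.

Our main result, written out in full as Theorem \ref{Main}, is:

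\begin{theorem*}
The infinite homogeneous 2-graphs and 3-graphs with simple theory are those listed in the final theorem of \cite{Ar}, together with the semigeneric 3-graph $\Bsg$. All of them are supersimple.
\end{theorem*}

The addition is necessary, so the theorem of \cite{Ar} is false as printed (Remark \ref{Gap}). We claim no novelty for $\Bsg$ itself. It is the undirected analogue of Cherlin's semigeneric digraph \cite{Ch87}, and it belongs to the class studied in \cite{Ch99}.

Most of \cite{Ar} is a case analysis showing that the primitive examples have $\SU$-rank 1. Koponen \cite{Ko17} later proved this for all binary languages, and in \cite{Ko18} she described forking in binary homogeneous simple structures by means of definable equivalence relations. Her proofs go through finiteness of rank \cite{Ko16}, triviality, one-basedness and coordinatisation by imaginaries; see also Palac\'in \cite{Pa}. The shortest route to the classification that we know of in the literature combines her theorem with \cite{Ch99} and \cite{LW}. We use none of these results, and we do not use Lachlan's list of stable 3-graphs either.

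The method is to measure a type by the set of colours in which its realisations contain an infinite clique. Chapter \ref{ChGeneral} shows that this finite set detects forking. In Chapter \ref{ChForking} we take a forking colour for which the set is maximal, and show that its connected components form a nontrivial equivalence relation. This settles the primitive case for any number of colours. It also supplies the independence needed for the imprimitive case, which occupies Chapter \ref{ChImprimitive}. Chapter \ref{ChList} assembles the list.

\chapter{General Results on Homogeneous Simple $n$-graphs}\label{ChGeneral}

In this chapter and the next, $M$ is an infinite homogeneous $n$-graph with simple theory, and $n$ is arbitrary. All parameter sets are finite. Types in countably many variables over such sets are realised in $M$, so we can work inside $M$.

\begin{definition}
For a vertex $a$ and $A\subset M$, let $\kappa(a/A)$ be the set of colours $P$ such that the realisations of $\tp(a/A)$ include an infinite $P$-clique. For a colour $P$ and an edge $ab$ of that colour, put $\kappa(P)=\kappa(a/b)$. We say that $P$ \emph{forks} if $a$ and $b$ are dependent over $\varnothing$.
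\end{definition}

By Ramsey's Theorem, $\kappa(a/A)$ is empty exactly when $a\in\acl(A)$. Quantifier elimination and the symmetry of the colours give:

\begin{observation}\label{Cliques}
A nonconstant indiscernible sequence of vertices is a monochromatic clique. Any two infinite $P$-cliques of realisations of $\tp(a/A)$, however enumerated, are $A$-indiscernible and have the same type over $A$. If $P\in\kappa(a/A)$, then every finite $P$-clique of realisations of $\tp(a/A)$ extends to an infinite one.\hfill$\Box$
\end{observation}

The idea that each forking extension uses up a 2-type goes back to Koponen's bound on the rank in \cite{Ko16}. For $n$-graphs it takes a particularly plain form.

\begin{lemma}\label{Kappa}
If $A\subseteq B$, then $\kappa(a/B)\subseteq\kappa(a/A)$, with equality if and only if $a\indep_AB$.
\end{lemma}
\begin{proof}
The inclusion is clear. Suppose $a\indep_AB$ and $P\in\kappa(a/A)$. Take an infinite $P$-clique in $\tp(a/A)$ beginning with $a$. By Theorem \ref{Basic}(\ref{Move}) it has a $B$-indiscernible copy beginning with $a$, so $P\in\kappa(a/B)$.

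Conversely, suppose that the two sets are equal. We may assume $a\notin\acl(A)$. A Morley sequence in $\tp(a/A)$ is then a clique of some colour $P$, and $P\in\kappa(a/B)$. Take an infinite $P$-clique in $\tp(a/B)$ beginning with $a$. By Observation \ref{Cliques} it is $B$-indiscernible and has the same type over $A$ as the Morley sequence. Theorem \ref{Basic}(\ref{Kim}) gives $a\indep_AB$.
\end{proof}

The next two results are familiar consequences of the Independence Theorem in a binary language; compare \cite{Ar,Ko16}.

\begin{lemma}\label{Amalgam}
\begin{enumerate}
\item\label{Iterate} Let $B_1,\dots,B_l$ be independent over $A$. Let $x_1,\dots,x_l$ be tuples of one Lascar strong type over $A$, with $x_t\indep_AB_t$ for each $t$. Then some $x\indep_AB_1\dots B_l$ realises every $\tp(x_t/AB_t)$.
\item\label{Pairwise} Finite tuples that are pairwise independent are independent.
\end{enumerate}
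\end{lemma}
\begin{proof}
For (\ref{Iterate}), apply the Independence Theorem $l-1$ times. For (\ref{Pairwise}), let $B_1,\dots,B_{l+1}$ be pairwise independent, and assume inductively that the first $l$ are independent. Apply (\ref{Iterate}) with $A=\varnothing$ and every $x_t$ equal to $B_{l+1}$. The resulting $x$ has the type of $B_{l+1}$ over each $B_t$. As the language is binary, it has the type of $B_{l+1}$ over their union. Hence $B_{l+1}\indep B_1\dots B_l$.
\end{proof}

\begin{corollary}\label{Embed}
If all vertices have the same Lascar strong type over $\varnothing$, then $M$ embeds every finite graph whose colours are nonforking colours of $M$.
\end{corollary}
\begin{proof}
Embed the vertices one at a time. Those already placed are independent by Lemma \ref{Amalgam}(\ref{Pairwise}), and Lemma \ref{Amalgam}(\ref{Iterate}) provides the next one.
\end{proof}

\chapter{Forking in Homogeneous Simple $n$-graphs}\label{ChForking}

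This chapter contains the central argument. The statement of Proposition \ref{Key} also follows from the main theorem of \cite{Ko18}; our contribution is the direct proof.

\section{Forking Colours}

\begin{proposition}\label{Key}
Let $P$ be a forking colour of $M$. There is a nontrivial invariant equivalence relation $E$ with infinitely many classes such that each $P(a)$ meets only finitely many $E$-classes.
\end{proposition}

\begin{proof}
If $P(a)$ is finite, then the $P$-connected component of $a$ lies in the finite set $\acl(a)$, and these components are the classes of a suitable $E$. Assume from now on that $P(a)$ is infinite, so that $\kappa(P)\neq\varnothing$. Call a forking colour \emph{maximal} if its set $\kappa$ is not properly contained in that of another forking colour.

\begin{claim}\label{Choice}
There is a maximal forking colour $R$ such that $\kappa(P)\subseteq\kappa(R)$, $R\in\kappa(R)$, and $w\indep_uv$ for every $R$-triangle $uvw$.
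\end{claim}
\begin{proof}
Choose a maximal forking colour $P'$ with $\kappa(P)\subseteq\kappa(P')$, and a vertex $y$. Let $(x_t)$ be a Morley sequence over $y$ in $P'(y)$. It is a clique of some colour $R\in\kappa(P')$.

The colour $R$ forks. Otherwise $(x_t)$ would be a Morley sequence over $\varnothing$, by Lemma \ref{Amalgam}(\ref{Pairwise}). Since it is $y$-indiscernible, we would get $y\indep x_0$, although $P'$ forks.

By Lemma \ref{Kappa},
\[
\kappa(P')=\kappa(x_2/y)=\kappa(x_2/yx_0x_1)\subseteq\kappa(x_2/x_0x_1)\subseteq\kappa(x_2/x_0)=\kappa(R).
\]
Since $P'$ is maximal, all these sets are equal. In particular $x_2\indep_{x_0}x_1$, and every $R$-triangle is conjugate to $x_0x_1x_2$.
\end{proof}

For the rest of the proof, \emph{adjacent}, \emph{neighbour}, \emph{edge} and \emph{clique} refer to the colour $R$. Every finite clique extends to an infinite one. By Claim \ref{Choice} and transitivity, for an $R$-triangle $uvw$, a set $C$ and a vertex $d$ we have
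\begin{align}
w\indep_{uv}C\quad&\Longrightarrow\quad w\indep_uvC,\label{Drop}\\
w\indep_{uv}d\ \text{ and }\ u\indep d\quad&\Longrightarrow\quad w\indep d.\label{Pass}
\end{align}

Partition $R(y)$ according to Lascar strong type over $y$, and call the parts the \emph{directions at $y$}. There are finitely many of them, and they play the role of the lines through $y$ in \cite{Ar}. They have two properties.
\begin{itemize}
\item[(D1)] Adjacent vertices of $R(y)$ have the same direction at $y$, because they lie in an infinite $y$-indiscernible clique.
\item[(D2)] Two vertices $u,v\in R(y)\cap R(z)$ have the same direction at $y$ if and only if they have the same direction at $z$, because $yuv$ and $zuv$ are conjugate.
\end{itemize}

\begin{claim}\label{OneDirection}
There is only one direction at each vertex.
\end{claim}
\begin{proof}
Take any two directions at a vertex $y$. Choose an edge $dd'$ in one and an infinite clique $X$ in the other. Directions at $y$ are algebraic over $y$, so by extension we may arrange $X\indep_ydd'$. Choose distinct $x,x'\in X$ with the same type over $dd'$.

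\medskip\noindent\textbf{Case 1:} \emph{$x$ and $d$ are dependent.} The colour of $xd$ forks, and
\[
\kappa(R)=\kappa(x/y)=\kappa(x/yd)\subseteq\kappa(x/d).
\]
Maximality gives equality, so $x\indep_dy$. By symmetry and Lemma \ref{Kappa}, $\kappa(y/dx)=\kappa(y/d)$, and this set contains $R$. Hence $y$ has a neighbour $y'$ with the same type over $dx$ as $y$. This $y'$ is adjacent to $y$, $x$ and $d$, so the two chosen directions coincide by (D1).

\medskip\noindent\textbf{Case 2:} \emph{$x\indep d$.} We have $d'\indep_{dy}x$, so $d'\indep_dx$ by (\ref{Drop}). Therefore $x\indep dd'$.

Let $\delta$ be any direction at $x$. We show that $y\in\delta$. Take an infinite clique $x_0,x_1,\dots$ with $x_0=x$ and $x_1\in\delta$. Let $\delta_t$ be the direction at $x_t$ that contains the rest of the clique, viewed as an imaginary in $\acl^{\rm eq}(x_t)$. The sequence $(x_t\delta_t)$ is indiscernible, begins with $x\delta$, and $dd'\indep x\delta$. By Theorem \ref{Basic}(\ref{Move}) we may assume that it is indiscernible over $dd'$, with its first term unchanged. Then $x_1\in\delta$, and $x_1$ has the same type over $dd'$ as $x$.

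The quadruples $xx'dd'$ and $xx_1dd'$ are thus isomorphic. The first has the common neighbour $y$, so the second has a common neighbour $z$. Both $y$ and $z$ are adjacent to $d$ and $d'$, so by (D1) they have the same direction at $d$. By (D2) they have the same direction at $x$. Finally $z$ is adjacent to $x$ and $x_1$, so $z\in\delta$, and hence $y\in\delta$.

As $\delta$ was arbitrary, there is only one direction at $x$. Since $M$ is vertex-transitive, there is only one at $y$.
\end{proof}

\begin{claim}\label{Components}
Independent vertices lie in different $R$-connected components.
\end{claim}
\begin{proof}
Fix a vertex $d$, and call a vertex \emph{good} if it has a neighbour independent from $d$. Every vertex independent from $d$ is good, by extension, while $d$ is not good because $R$ forks. It suffices to show that if $y$ is good, then so is each neighbour $z$ of $y$.

Take $x\in R(y)$ with $x\indep d$. Choose a common neighbour $w$ of $x$ and $y$ with $w\indep_{xy}zd$. Then $w\indep d$ by (\ref{Pass}), and $w\indep_yz$ by (\ref{Drop}).

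Over $y$, a common neighbour of $y,w$ is independent from $w$, and a common neighbour of $y,z$ is independent from $z$ (Claim \ref{Choice}). These two vertices have the same Lascar strong type over $y$ (Claim \ref{OneDirection}). The Independence Theorem gives a vertex $v\indep_ywz$ adjacent to $y$, $w$ and $z$. By extension we may assume $v\indep_ywzd$. Applying (\ref{Pass}) to the triangle $wyv$, we get $v\indep d$. So $z$ is good.
\end{proof}

Let $E$ be the relation of lying in the same $R$-connected component. It contains $R$, and it has infinitely many classes by Claim \ref{Components}. Every colour in $\kappa(R)$ occurs within $R(y)$, so is contained in $E$. The same then holds for every colour in $\kappa(P)$. If $P(a)$ met infinitely many classes, Ramsey's Theorem would give an infinite monochromatic clique in $P(a)$ with its vertices in distinct classes, a contradiction.
\end{proof}

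\section{The Primitive Case}

\begin{theorem}\label{Primitive}
An infinite primitive homogeneous $n$-graph with simple theory is the random $n$-graph, and has $\SU$-rank 1.
\end{theorem}
\begin{proof}
By Proposition \ref{Key}, no colour forks. Equality of Lascar strong types of vertices is an invariant equivalence relation with finitely many classes, so it is universal. By Corollary \ref{Embed}, every finite graph in the $n$ colours embeds. Consequently $\kappa(a/A)$ contains all colours whenever $a\notin A$, and by Lemma \ref{Kappa} only algebraic types fork over $\varnothing$.
\end{proof}

\chapter{The Imprimitive Case}\label{ChImprimitive}

We first construct the imprimitive examples that are not products, and then show that there are no others. When $R$ is an equivalence relation, we identify $T$ with $0$ and $S$ with $1$ in $\Z_2$, and write $c(a,b)\in\Z_2$ for the colour of two vertices in different classes. The \emph{parity condition} says that
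\[
c(a,b)+c(a',b)=c(a,b')+c(a',b')
\]
whenever $a,a'$ lie in one class and $b,b'$ in another.

\section{The Examples}

Let $U$ be the Fra\"iss\'e limit of the class of all finite structures with one 4-ary relation, and let $f:U^4\to\{0,1\}$ be the characteristic function of that relation. Given a finite $V\subset U$, we can find a \emph{new} element $u\notin V$ with any prescribed values of $f$ on the tuples from $V\cup\{u\}$ that involve $u$. Like the random graph, $U$ is supersimple of $\SU$-rank 1, with $A\indep_CB$ exactly when $A\cap B\subseteq C$. Every structure interpretable in $U$ with parameters is therefore supersimple.

For instance, colouring the pair $uv$ by the integer $f(u,u,u,v)+f(v,v,v,u)$ produces the random 3-graph. Reducing this integer modulo 2 produces the random 2-graph $\Gamma$.

In the next three constructions, $R$ holds between distinct pairs with the same first coordinate.
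\begin{itemize}
\item $C(\Gamma)$ has vertex set $\Gamma\times\Z_2$, with $c((u,s),(v,t))=c(u,v)+s+t$.
\item $\B_m$, for $2\leq m\leq\omega$, has vertex set $I\times U$, where $I\subset U$ has $m$ elements if $m<\omega$, and $I=U$ if $m=\omega$. Its colouring is
\[
c((g,u),(h,v))=f(g,u,h,v)+f(h,v,g,u).
\]
We write $\B$ for $\B_\omega$.
\item $\Bsg$ has vertex set $U\times U$, with
\[
c((g,u),(h,v))=f(g,u,h,h)+f(h,v,g,g).
\]
\end{itemize}

\begin{proposition}\label{Examples}
These graphs are homogeneous and supersimple. Their ages consist of the finite graphs in colours $R,S,T$ in which $R$ is an equivalence relation and, respectively:
\begin{enumerate}
\item for $C(\Gamma)$, each class has at most two vertices, and no vertex has the same colour to two vertices of another class;
\item for $\B_m$, there are at most $m$ classes;
\item for $\Bsg$, the parity condition holds.
\end{enumerate}
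\end{proposition}
\begin{proof}
Each graph is interpretable in $U$ and satisfies the stated condition. By back-and-forth, it is enough to realise every permitted extension of a finite subgraph $F$ by a vertex $x$. Let $\varepsilon(b)$ be the required value of $c(x,b)$.

In $C(\Gamma)$, if $x$ is to share a class with some $a\in F$, then $\varepsilon$ is forced and the other vertex of that class realises it. Otherwise $\varepsilon$ is determined by its values on one vertex of each class of $F$, and the extension property of $\Gamma$ applies.

In $\B_m$, take $x=(g,u)$, where $g$ names the required class and $u$ is new, with $f(g,u,h,v)=\varepsilon(h,v)$ and $f(h,v,g,u)=0$ for all $(h,v)\in F$ with $h\neq g$.

In $\Bsg$, suppose first that $x$ is to share a class with $a=(g,u_0)\in F$. By parity, $\varepsilon(b)+c(a,b)$ has a constant value $\eta_h$ on the part of $F$ in each other class $h$. Take $x=(g,u)$ with $u$ new and $f(g,u,h,h)=f(g,u_0,h,h)+\eta_h$. If instead $x$ is to lie in a further class, choose a new $g$ with $f(h,v,g,g)=\varepsilon(h,v)$ for all $(h,v)\in F$, and then a new $u$ with $f(g,u,h,h)=0$ for all these $h$. Take $x=(g,u)$.
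\end{proof}

\section{Products}

\begin{proposition}\label{Reduction}
Let $M$ be an imprimitive homogeneous $n$-graph with $n\in\{2,3\}$. Up to a permutation of the colours, one of the following holds.
\begin{enumerate}
\item\label{Lex} $M\cong H[H']$, where $H$ and $H'$ are homogeneous, have at least two vertices each, share no colour, and are interpretable in $M$ with parameters.
\item\label{Grid} $M\cong K_m^R\times K_p^S$.
\item\label{Mixed} $n=3$, the only nontrivial invariant equivalence relation is $R$, and each vertex has both an $S$-neighbour and a $T$-neighbour in every class other than its own.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $E$ be a nontrivial invariant equivalence relation. Its classes are homogeneous and all isomorphic to one graph $H'$, whose colours do not occur between classes.

Suppose that some vertex sees only one colour, say $S$, in some other class. By homogeneity, whenever $S(u,v)$ holds, $u$ sees only $S$ in the class of $v$. Applying this in both directions shows that the classes of $u$ and $v$ are joined entirely in colour $S$. At most one further colour occurs between classes, so any two classes are joined in a single colour. Thus $M/E$ is a graph $H$, and $M\cong H[H']$. An isomorphism between finite subgraphs of $H$ lifts to transversals, so $H$ is homogeneous. This is (\ref{Lex}).

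We may therefore assume that, for every such $E$, each vertex sees at least two colours in every other class. Then $n=3$ and every such $E$ is a single colour. If two colours $R$ and $S$ are equivalence relations, then each $R$-class meets each $S$-class in exactly one vertex, which gives (\ref{Grid}). Otherwise (\ref{Mixed}) holds.
\end{proof}

For the rest of this chapter, $M$ is infinite, has simple theory, and satisfies Proposition \ref{Reduction}(\ref{Mixed}). A \emph{class} is an $R$-class.

\begin{observation}\label{Nonforking}
Neither $S$ nor $T$ forks.
\end{observation}
\begin{proof}
The relation $E$ of Proposition \ref{Key} could only be $R$, and would have infinitely many classes. But $S(a)$ and $T(a)$ meet every class except that of $a$.
\end{proof}

\section{Finite Classes}

\begin{proposition}\label{Finite}
If the classes are finite, then $M\cong C(\Gamma)$.
\end{proposition}
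\begin{proof}
There are infinitely many classes, so the only invariant equivalence relation with finitely many classes is the universal one. Hence all vertices have the same Lascar strong type over $\varnothing$. A class $A$ is algebraic over each of its vertices, so by Observation \ref{Nonforking} it is independent from every vertex outside it.

Take $b\notin A$, let $Y=S(b)\cap A$, and pick $a\in Y$. Suppose $|Y|\geq2$. Since $Y\neq A$, there is a set $Y'\subset A$ of the same size with $a\in Y'$ and $Y'\neq Y$. Every permutation of $A$ extends to an automorphism, so $Y'=S(b')\cap A$ for some $b'\notin A$. Amalgamating over the independent sets $A$ and $\{b\}$, we obtain $x,x'\in S(b)$ with
\[
S(x)\cap A=Y,\qquad S(x')\cap A=Y'.
\]
Both $abx$ and $abx'$ are $S$-triangles, so an automorphism fixes $a,b$ and sends $x$ to $x'$. It preserves $A$ and $Y$, yet sends $Y$ to $Y'$. This is impossible, so $|Y|=1$. The same argument applies to $T$.

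Thus every class has two vertices, and each outside vertex sees them in different colours. A finite union of classes is then determined by the graph on a transversal. By Corollary \ref{Embed}, every finite graph in colours $S,T$ occurs as such a transversal. So $M$ has the age of $C(\Gamma)$.
\end{proof}

\section{Infinite Classes}

Suppose now that the classes are infinite, and that there are $m$ of them, where $2\leq m\leq\omega$.

\begin{lemma}\label{Classes}
Finite subsets of distinct classes are independent. If $F$ is a finite subset of one class, then any type over $F$ that is realised in another class $A$ is realised infinitely often in $A$.
\end{lemma}
\begin{proof}
Let $C$ be a finite set disjoint from a class $A$, and suppose that $a\indep C$ for all $a\in A$. Then $R\in\kappa(a/\varnothing)=\kappa(a/C)$, so each $a\in A$ shares its type over $C$ with infinitely many vertices of $A$. For distinct $a_0,\dots,a_l\in A$ and $1\leq t\leq l$, it follows that
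\[
\kappa(a_t/Ca_0\dots a_{t-1})=\{R\}=\kappa(a_t/a_0\dots a_{t-1}).
\]
By Lemma \ref{Kappa} and transitivity, $a_0\dots a_l\indep C$.

By Observation \ref{Nonforking}, this argument applies when $C$ is a single vertex. So a finite subset $F$ of a class is independent from each vertex outside that class. The argument therefore applies again with $C=F$ and $A$ any other class. This gives the second assertion and pairwise independence. Lemma \ref{Amalgam}(\ref{Pairwise}) completes the proof.
\end{proof}

For distinct $a,a'$ in one class, and another class $B$, put
\[
\pi(a,a';B)=\{(c(a,b),c(a',b)):b\in B\}\subseteq\Z_2^2.
\]

\begin{lemma}\label{Dichotomy}
Either every $\pi(a,a';B)$ equals $\Z_2^2$, or every $\pi(a,a';B)$ is one of $\{00,11\}$ and $\{01,10\}$. In the latter case $M$ satisfies the parity condition.
\end{lemma}
\begin{proof}
If two of these sets share an element, the two triples $aa'b$ that witness it are conjugate, so the sets are equal. Every element of $\Z_2^2$ occurs in one of them, because by Lemma \ref{Classes} a vertex has infinitely many neighbours of each colour in every other class. So the sets partition $\Z_2^2$. Each of them projects onto both coordinates, since $a$ and $a'$ see both colours in $B$. Only the two stated partitions have this property.
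\end{proof}

We call these the \emph{generic case} and the \emph{parity case}. One extension lemma covers both. Its first step adapts the usual argument for homogeneous bipartite graphs \cite{GGK}.

\begin{lemma}\label{Extension}
Let $a$ be a vertex of a class $A$, let $F$ be a finite set disjoint from $A$, and let $\varepsilon:F\to\Z_2$. In the parity case, assume that $\varepsilon(b)+c(a,b)$ is constant on the part of $F$ in each class. Then infinitely many $x\in A$ satisfy $c(x,b)=\varepsilon(b)$ for all $b\in F$.
\end{lemma}
\begin{proof}
We may assume $F\neq\varnothing$. First let $F$ lie in one class $B$; we find one solution $x\neq a$. Pick $b_0\in F$ and $a'\in A\setminus\{a\}$ with $c(a',b_0)=\varepsilon(b_0)$. In either case of Lemma \ref{Dichotomy}, $\pi(a,a';B)$ contains $(c(a,b),\varepsilon(b))$ for every $b\in F$. By Lemma \ref{Classes}, there is an injection $b\mapsto b^*$ of $F$ into $B$ with
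\[
c(a,b^*)=c(a,b),\qquad c(a',b^*)=\varepsilon(b).
\]
By homogeneity, some automorphism fixes $a$ and sends each $b^*$ to $b$. The image of $a'$ is the required solution.

In general, let $F_1,\dots,F_l$ be the parts of $F$ in the different classes, and let $x_t\in A\setminus\{a\}$ be a solution for $F_t$. By Lemma \ref{Classes}, the $F_t$ are independent over $a$, and $x_t\indep_aF_t$. The $x_t$ have the same Lascar strong type over $a$, since $A\setminus\{a\}$ is $a$-indiscernible. Lemma \ref{Amalgam}(\ref{Iterate}) gives a common solution $x\in A\setminus\{a\}$ with $x\indep_aF$. As $\tp(x/a)$ is not algebraic, neither is $\tp(x/aF)$.
\end{proof}

\begin{proposition}\label{Infinite}
In the generic case $M\cong\B_m$. In the parity case $m=\omega$ and $M\cong\Bsg$.
\end{proposition}
\begin{proof}
Let $H$ be a finite graph in colours $R,S,T$ in which $R$ is an equivalence relation with at most $m$ classes. In the parity case, assume also that $H$ satisfies the parity condition. Every finite subgraph of $M$ is of this kind, and we show that every such $H$ embeds in $M$.

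First embed a transversal of $H$, one vertex at a time, each in an unused class. Lemma \ref{Extension} allows this, since its hypothesis is empty when $F$ has at most one vertex in each class. Then add the remaining vertices one at a time. For each, apply Lemma \ref{Extension} with $a$ the image of the transversal vertex of its class, and $F$ the vertices already placed in other classes. In the parity case, the hypothesis of the lemma is the parity condition in $H$.

By Proposition \ref{Examples}, it remains to exclude $m<\omega$ in the parity case. Suppose $m<\omega$, fix $a$ in a class $A$, and let $F$ be a transversal to the other classes. Lemma \ref{Extension} gives $x,x'\in A\setminus\{a\}$ such that $x$ has the same colours to $F$ as $a$ does, while $x'$ does not. By parity, $x$ agrees with $a$ on every vertex outside $A$. So the $R$-edges $ax$ and $ax'$ are not conjugate, contradicting homogeneity.
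\end{proof}

\chapter{The Classification}\label{ChList}

We write $C^i(\Gamma^{j,k})$ and $\B_m^{j,k}$ for the graphs of Proposition \ref{Examples} with $i$ as the equivalence relation. For $\B$ and $\Bsg$ we leave the choice of this colour implicit.

\begin{theorem}\label{Main}
Let $M$ be a countably infinite $n$-graph with $n\in\{2,3\}$. The following are equivalent: $M$ is homogeneous and simple; $M$ is homogeneous and supersimple; $M$ is isomorphic to one of the graphs below. Here $\{i,j,k\}=\{R,S,T\}$, and $1\leq m,p,q\leq\omega$ unless restricted further.
\begin{enumerate}
\item Stable structures:
 \begin{enumerate}
 \item $K_m^i[K_p^j[K_q^k]]$, which includes the 2-graphs $K_m^i[K_p^j]$;
 \item $P^i[K_\omega^i]$, $Q^i[K_\omega^i]$, $K_\omega^i[P^i]$ and $K_\omega^i[Q^i]$;
 \item $K_m^i\times K_p^j$.
 \end{enumerate}
\item Unstable structures:
 \begin{enumerate}
 \item primitive: $\Gamma^{j,k}$ and $\Gamma^{i,j,k}$;
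 \item imprimitive with infinite classes: $K_m^i[\Gamma^{j,k}]$ for $m\geq2$, $\Gamma^{j,k}[K_\omega^i]$, $\B_m^{j,k}$ for $2\leq m<\omega$, $\B$, and $\Bsg$;
 \item imprimitive with finite classes: $C^i(\Gamma^{j,k})$, and $\Gamma^{j,k}[K_m^i]$ for $2\leq m<\omega$.
 \end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M$ be homogeneous and simple. If $M$ is primitive, it is random by Theorem \ref{Primitive}. If it is an imprimitive 2-graph, then by Proposition \ref{Reduction} it is $H[H']$ for two cliques $H,H'$. This settles $n=2$.

Let $M$ be an imprimitive 3-graph, and consider the alternatives of Proposition \ref{Reduction}.
\begin{itemize}
\item In alternative (\ref{Lex}), one factor is a clique and the other is a homogeneous 2-graph. If that 2-graph is finite, Theorem \ref{Gardiner} describes it. If it is infinite, it is simple because it is interpretable in $M$, and the case $n=2$ describes it. All the resulting products are listed.
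\item Alternative (\ref{Grid}) is item 1(c).
\item In alternative (\ref{Mixed}), Propositions \ref{Finite} and \ref{Infinite} give $C(\Gamma)$, $\B_m$, $\B$ or $\Bsg$.
\end{itemize}

Conversely, the random graphs and the graphs of Proposition \ref{Examples} are homogeneous. So is $H[H']$ when $H$ and $H'$ are homogeneous with no common colour: a finite isomorphism can be extended first on the quotient and then class by class. So is $K_m^i\times K_p^j$, since a finite isomorphism induces a partial injection on each coordinate. Every listed graph is interpretable in $U$ with parameters, and hence is supersimple.

Finally, the graphs in item 1 are interpretable with parameters in an infinite pure set, so they are stable. Those in item 2 embed every finite graph in two of the colours, so they are unstable.
\end{proof}

\begin{remark}\label{Gap}
Apart from $\Bsg$, this is the list of \cite{Ar}. The graph $\Bsg$ is isomorphic to no other entry. Indeed, it is unstable, and it has infinitely many infinite $R$-classes with both other colours between any two of them. The only other entry with these properties is $\B$, which violates the parity condition.

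The omission occurs in the last chapter of \cite{Ar}. After perfect matchings have been excluded, it is inferred there that any two classes contain an infinite half-graph. In $\Bsg$, the $S$-edges between two classes form two disjoint complete bipartite graphs, which contain no such half-graph. The instability appears only across infinitely many classes.
\end{remark}

\end{document}
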